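# The maximum length of MSRD codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix $m\ge r\ge2$, and let $s$ be the largest divisor of $m$ with $s\le m/r$. We prove that an $\mathbb F_{q^m}$-linear maximum sum-rank distance code with blocks of length $r$ has $O(q^s)$ blocks, provided its dimension and redundancy exceed a constant. Linearized Reed–Solomon codes attain this order, so their field size is optimal up to a factor depending only on $m$. The best previous bound was $O(q^{m-r+1})$. For such codes, this determines exactly when a conjecture of Martínez-Peñas and Kschischang holds. The proof is geometric and works in every characteristic.

## 1. Introduction

Let $m\ge r\ge 2$ and $n=\ell r$. Split a vector of $\mathbb F_{q^m}^n$ into $\ell$ blocks of length $r$. Its *sum-rank weight* is the sum of the $\mathbb F_q$-ranks of the blocks. All codes in this paper are $\mathbb F_{q^m}$-linear. A code of dimension $k$ has minimum distance $d\le n-k+1$, and it is *maximum sum-rank distance* (MSRD) if equality holds.

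Martínez-Peñas and Kschischang [10] showed that MSRD codes give optimal reliable and secure coding over $\ell$ shots of a network. Their first open problem is the conjecture that $\ell=O(q)$ for MSRD codes with $m$ and $r$ fixed. This is a sum-rank form of the length problem for MDS codes, but here even the order of growth has been unknown (see [9, §2.4]). Put
$$s=s(m,r)=\max\{e:\ e\mid m,\ e\le m/r\}.$$

### Previous results

* Linearized Reed–Solomon codes [7] for the extension $\mathbb F_{q^m}/\mathbb F_{q^s}$ have $q^s-1$ blocks of length $r$ and any dimension. They are also MSRD over $\mathbb F_q$, because rank over $\mathbb F_q$ is at least rank over $\mathbb F_{q^s}$.
* Byrne, Gluesing-Luerssen and Ravagnani [5, Theorem 6.12] proved that MSRD codes with $d\ge3$ satisfy
$$\ell\le \frac{d-3}{r}+1+\frac{(q-1)(q^m+1)}{q^r-1}.$$
With duality, this gives $\ell=O(q^{m-r+1})$ for $2\le k\le n-2$. Later work excludes further parameter sets [1] and gives sharp results for $r=m$ [2]. To my knowledge, the exponent $m-r+1$ had not been lowered.
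* Martínez-Peñas [9] constructed MSRD codes with $d=3$ and about $q^{m-r+1}$ blocks when $r\mid m$. Any smaller exponent therefore requires a lower bound on $n-k$ and, by duality, on $k$.

### New results

**Theorem 1.** *For all $m\ge r\ge2$ there are constants $k_0,c$ such that, for every prime power $q$, every MSRD code with $k_0\le k\le n-k_0$ satisfies*
$$\ell\le c\,q^{s(m,r)}.$$

In this range of dimensions we obtain the following.

1. The maximum number of blocks is $\Theta(q^{s(m,r)})$ as $q\to\infty$. For example, when $(m,r)=(7,2)$ the upper bound drops from $O(q^6)$ to $O(q)$.
2. The conjecture $\ell=O(q)$ holds if and only if $m$ has no divisor $e$ with $1<e\le m/r$. In particular, it holds when $m$ is prime or $m<2r$.
3. The field size satisfies $q^m\ge(\ell/c)^r$. This matches the field size, about $\ell^r$, of the schemes in [10].

The obstruction persists at bounded distance from the Singleton bound.

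**Theorem 2.** *For all $m\ge r\ge2$ and $g\ge0$ there are constants $k_0,c$ such that, for every $q$, every code with $k\ge k_0$ and $d\ge n-k+1-g$ satisfies $n-k\le c\,q^{s(m,r)}$.*

The dual of an MSRD code is MSRD [8, Theorem 5]. So Theorem 1 follows by applying Theorem 2 to a code and to its dual. The constants come from a compactness argument and are not explicit. We make no claim about codes that are only $\mathbb F_q$-linear, or about fixed $q$ and growing $m$.

### Outline

If Theorem 2 fails, repeated shortening produces an infinite tower of varieties swept out by blocks (§2). Each variety is partitioned into *classes*, roughly the sets connected by chains of blocks (§3). Classes of dimension at least $m$ produce a codeword of too small weight (§4). From this we deduce that the varieties have bounded dimension (§5) and are fibred over a base of dimension greater than $s$ (§6). Finally, the base forces the tangent spaces of the classes to be linear over a subfield of degree greater than $s$. This makes the classes too large (§7).

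Rational-point arguments have been used before to exclude rank-metric codes, for example in [4]. Inner projections and elementary transformations of scrolls are classical. The field-of-definition argument in §4 is modelled on canonical bases in stability theory.

## 2. Systems and towers

Fix $m,r,g$. Let $F/F_0$ be a Galois extension of degree $m$. A *system of dimension* $\kappa\ge3$ is a set $\mathcal S$ of $\kappa\times r$ matrices over $F$, called *blocks*, such that
$$\sum_{L\in\mathcal S}\dim_{F_0}\{t\in F_0^r: fLt=0\}\le\kappa-1+g\tag{1}$$
for every nonzero row vector $f\in F^\kappa$.

**Proposition 3.** *There are $N\ge\max(3,r)$ and $c'$ such that, for every $q$, every system of dimension $N$ over $\mathbb F_{q^m}/\mathbb F_q$ has at most $c'q^s$ blocks.*

*Proof that Proposition 3 implies Theorem 2.* Let $k\ge N$, and let $G=(G_1|\cdots|G_\ell)$ generate the code. The distance assumption says that the $G_i$ satisfy (1) with $\kappa=k$. Choose an $N\times k$ matrix $P$ of rank $N$ that annihilates the first $k-N$ columns of $G$. At least $(n-k)/r$ blocks contain none of these columns. The corresponding matrices $PG_i$, counted with multiplicity, satisfy (1) with $\kappa=N$. By (1), each multiplicity is at most $N-1+g$. Hence $n-k\le r(N-1+g)c'q^s$. ∎

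**From now on we assume that Proposition 3 is false.**

Fix a basis of $F/F_0$ and view blocks as points of $F_0^{m\kappa r}$. Call a system *rich* if:

* **(R1)** it is nonempty and irreducible in the Zariski topology;
* **(R2)** for all polynomials $p_0,\dots,p_s$ over $F_0$ with $p_0$ not identically zero on $\mathcal S$, the map $(p_1/p_0,\dots,p_s/p_0)$ has an infinite fibre on $\mathcal S\cap\{p_0\ne0\}$.

A rich system is infinite. Its Zariski closure $\mathcal L$ is a geometrically irreducible $F_0$-variety.

A field is *PAC* if every geometrically integral variety over it has a rational point. An infinite ultraproduct of finite fields is perfect and PAC, and these properties are first-order [3].

**Lemma 4.** *There are a perfect PAC field $F_0$, a Galois extension $F/F_0$ of degree $m$, rich systems $\mathcal S_\kappa$ of every dimension $\kappa\ge3$ with closures $\mathcal L_\kappa$, and subfields $F_0\supseteq R_3\supseteq R_4\supseteq\cdots$, with the following properties.*

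1. *The variety $\mathcal L_\kappa$ and the structure constants of $F$ are defined over $R_\kappa$.*
2. *For $\kappa\ge4$ there is a vector $u_\kappa=Lt$, where $(L,t)\in\mathcal S_\kappa\times F_0^r$ is a generic point of $\mathcal L_\kappa\times\mathbb A^r$ over $R_\kappa$.*
3. *There is a linear map $\pi_\kappa:F^\kappa\to F^{\kappa-1}$ with kernel $Fu_\kappa$ such that $\mathcal S_{\kappa-1}=\pi_\kappa(\mathcal S_\kappa\setminus\{L\})$. Both $u_\kappa$ and $\pi_\kappa$ are defined over $R_{\kappa-1}$.*

*Proof.* Fix $N\ge\max(3,r)$. By assumption, there are finite systems $\mathcal S^{(a)}$ of dimension $N$ with $|\mathcal S^{(a)}|/q_a^s\to\infty$. Necessarily $q_a\to\infty$. Take a nonprincipal ultraproduct of the fields.

A Zariski-closed set $Y$ over the ultraproduct is represented by closed sets $Y_a$. Call $Y$ *big* if $|\mathcal S^{(a)}\cap Y_a|/q_a^s\to\infty$ along the ultrafilter. By noetherianity there is a minimal big $Y$. Let $\mathcal S_N$ be the ultraproduct of the sets $\mathcal S^{(a)}\cap Y_a$.

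By minimality, a polynomial that is not identically zero on $\mathcal S_N$ vanishes at only $O(q_a^s)$ points of these sets. This gives (R1), and the pigeonhole principle gives (R2). Condition (1) is first-order, so it also holds.

Choose a countable field $R_N$ satisfying property 1. By countable saturation of the ultraproduct, some $(L,t)\in\mathcal S_N\times F_0^r$ avoids all proper closed subsets of $\mathcal L_N\times\mathbb A^r$ defined over $R_N$. Define $u_N$, $\pi_N$, $\mathcal S_{N-1}$ and a countable $R_{N-1}$ as in properties 2 and 3.

Every functional $f\pi_N$ vanishes at $Lt$, so $\mathcal S_{N-1}$ satisfies (1). Blocks with the same image under $\pi_N$ have their first columns in a common plane. Hence, by (1), $\pi_N$ is finite-to-one on $\mathcal S_N$, and $\mathcal S_{N-1}$ is rich. It is again an ultraproduct of sets, so we may continue down to dimension $3$.

Now take a nonprincipal ultraproduct of these finite towers over $N$, including the subfields. For fixed $\kappa$, all the stated properties pass to the ultraproduct by Łoś's theorem, applied to polynomials of each fixed degree. For example, property 1 says that in each degree the polynomials vanishing on $\mathcal S_\kappa$ have a basis over $R_\kappa$. ∎

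We show that no such tower exists.

## 3. Geometric set-up

Let $K$ be an algebraic closure of $F_0$, and let $K_\kappa\subseteq K$ be the algebraic closure of $R_\kappa$. Points are taken in an algebraically closed field $\Omega$ of infinite transcendence degree over $K$. We write $\operatorname{td}$ for transcendence degree, and "independent" means algebraically independent. The *locus* of a point over a field is its Zariski closure over the algebraic closure of that field. Unless stated otherwise, the base field is $K$. We drop the index $\kappa$ when it is fixed.

We have $F^\kappa\otimes_{F_0}K=V_1\oplus\dots\oplus V_m$, with one summand for each embedding $F\to K$. The group $\operatorname{Gal}(K/F_0)$ permutes the summands transitively. We call this *Galois symmetry*. For $L\in\mathcal L$, write $L_j$ for its column space in $V_j$. By (1), these spaces span $V_j$.

**Lemma 5.**

*(a) Let $T_i\subseteq F_0^r$ be subspaces and let $L^{(i)}\in\mathcal S$ be distinct. If the sets $L^{(i)}T_i$ span an $F$-space of dimension $w<\kappa$, then $\sum\dim T_i\le w+g$.*

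*(b) Let $S\subseteq V_j\otimes\Omega$ have dimension $\sigma$, where $\kappa>r(\sigma+g+1)$. If $L\in\mathcal L$ is generic over a common field of definition of $\mathcal L$ and $S$, then $\dim(S+L_j)=\sigma+r$.*

*Proof.* For (a), add one column from each of $\kappa-1-w$ further blocks, and apply (1) to a hyperplane containing all the vectors.

If (b) fails, then $\dim(S+L_j)<\sigma+r$ for every block. Any $a=\sigma+g+1$ blocks of $\mathcal S$ then span at most $\sigma+a(r-1)=ar-g-1$ dimensions. This contradicts (a). ∎

All values of $\kappa$ below are large enough for Lemma 5(b) to apply to the subspaces that occur, whose dimensions will be bounded.

Let $\mathcal L^\circ\subseteq\mathcal L$ be the dense open set where every $L_j$ has dimension $r$, and put $\mathcal U=\mathcal L^\circ\times\mathbb P^{r-1}$. Let $X$ be the closure of the image of
$$\mathcal U\longrightarrow\prod_j\mathbb P(V_j),\qquad (L,t)\longmapsto x=(x_1,\dots,x_m)=[Lt].$$
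For generic $(L,t)$, define
$$\mathcal J=K(x)\cap K(L),\qquad \nu=\dim X,\qquad \gamma=\operatorname{td}(x/\mathcal J).$$
Thus $\mathcal J$ is the field of rational functions on $X$ that are constant on generic blocks. Since $K(L,t)/K(L)$ is purely transcendental,
$$\text{every element of $K(x)$ algebraic over $K(L)$ lies in $\mathcal J$.}\tag{2}$$

The *class* of $x$ is its locus over $\mathcal J$. It has dimension $\gamma$ and contains the image of $\{L\}\times\mathbb P^{r-1}$. Let $\Theta_x$ be its tangent space at $x$. Then $\dim\Theta_x=\gamma$, and the projection of $\Theta_x$ to each factor has dimension at least $r-1$.

Let $\mathcal T$ be the locus of $(x,\xi)$, where $\xi$ is generic in $\Theta_x$. The space $\Theta_x$ is stable under $\operatorname{Aut}(\Omega/K(x))$, so it is the entire fibre of $\mathcal T$ over $x$.

Varieties constructed canonically from $\mathcal L_\kappa$, such as $X$ and $\mathcal T$, are defined over $K_\kappa$. They are also defined over $F_0$ if the construction is symmetric in $j$. Their generic properties therefore hold at the point $[u_\kappa]$, which we also denote by $u_\kappa$. Since this point is generic in $X$ over $K_\kappa$,
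$$\text{$\pi_\kappa$ is injective on every proper subspace of $V_j$ defined over $K_\kappa$.}\tag{3}$$

We need a form of Bertini's theorem with several factors.

**Lemma 6.** *Let $W$ be an irreducible variety over an algebraically closed field $B\supseteq K$, with a morphism to $\prod\mathbb P(V_j)$. Let $w$ be its generic point and $x$ the image of $w$. Put $d(J)=\operatorname{td}((x_j)_{j\in J}/B)$. Let $f=(f_j)$ be a tuple of hyperplanes, generic over $B(w)$ subject to $x_j\in f_j$ for all $j$.*

*(a) If $d(J)\ge|J|$ for all $J$, then $f$ is generic over $B$.*

*(b) If $d(J)>|J|$ for all nonempty $J$, then the preimage $W_f$ of $\prod f_j$ is geometrically irreducible.*

*Proof.* The point $x_1$ is not algebraic over $B$, so $f_1$ is generic over $B$. In case (b), the preimage of $f_1$ is geometrically irreducible by Bertini's theorem for morphisms with image of dimension at least two. That theorem holds in every characteristic [6, §I.6].

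Replace $B$ by $\overline{B(f_1)}$, and replace $W$ by the locus of $w$ over this field. In case (b), the new $W$ is the whole preimage of $f_1$. Suppose $1\notin J$. If $x_1$ is not algebraic over $B(x_J)$, then $f_1$ is generic over $B(x_J)$, and $d(J)$ is unchanged. Otherwise the new value is $d(J)-1=d(J\cup\{1\})-1$. The hypotheses therefore persist for the remaining factors, and induction finishes the proof. ∎

For the generic point of $X$, with $B=K$ or $B=\overline{\mathcal J}$, the function $d$ is monotone, submodular and Galois invariant. The Galois translates of $J$ cover $\{1,\dots,m\}$ evenly. Shearer's inequality for submodular functions gives
$$d(J)\ge\frac{|J|}{m}\,d(\{1,\dots,m\}).\tag{4}$$

## 4. Large classes contradict the distance

**Proposition 7.** *If $\kappa$ is sufficiently large in terms of $m,r,g$, then $\nu>m$ and $\gamma\ge m$ cannot both hold. In particular, $\gamma\le m$.*

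*Proof.* Suppose both hold. Let $f$ be a generic tuple of hyperplanes. By (4) and Lemma 6(b), $\mathcal U_f$ is geometrically irreducible, of codimension $m$ in $\mathcal U$. Let
$$w^i=(L^i,t^i),\qquad i=1,2,\dots,$$
be independent generic points of $\mathcal U_f$ over $K(f)$, and put $x^i=[L^it^i]$. Each $w^i$ is generic in $\mathcal U$. Over $K(w^i)$, the tuple $f$ is generic subject to passing through $x^i$.

Let $I_M$ be the locus of $(f,w^1,\dots,w^M)$. It is the unique component of the incidence variety $\{w^1,\dots,w^M\in\mathcal U_f\}$ that dominates the space of tuples $f$. Hence it is defined over $F_0$ and is symmetric in the $w^i$.

Let $W_j\subseteq V_j\otimes\Omega$ be the span of the image of $\mathcal U_f$. Its dimension $N\le\kappa-1$ is independent of $j$ by Galois symmetry. The points $x_j^1,\dots,x_j^N$ form a basis of $W_j$. Therefore
$$\operatorname{td}(f/w^1,\dots,w^M)\le m(\kappa-1-\min(M,N)).$$
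Since $\dim I_M=m(\kappa-1)+M(\dim\mathcal U-m)$, we obtain
$$\operatorname{td}(w^1,\dots,w^M)\ge M\dim\mathcal U-m\max(0,M-N).\tag{5}$$

**Step 1: $N>\kappa/(m+1)$.** The locus of $x^N$ over $K(f)$ has dimension $\nu-m$ and lies in $\prod\mathbb P(W_j)$. Hence $\nu\le mN$.

Since $\nu>m$, Galois symmetry shows that the first projection of this locus has positive dimension. Let $T$ be the affine tangent space at $x_1^N$ to the first projection of $X$. Then $\dim(T\cap W_1)\ge2$.

By (5), the points $x^1,\dots,x^N$ are independent and generic in $X$. If $\dim T+N-1\le\kappa$, then $x_1^1,\dots,x_1^{N-1}$ are linearly independent modulo $T$, which gives $\dim(T\cap W_1)=1$. Therefore $\kappa<\nu+N\le(m+1)N$.

Put $M=N+g+2$. By Step 1, we may assume
$$M>2^{2^{m^2(g+2)}}.\tag{6}$$

**Step 2: $L^1,\dots,L^M$ are independent generic blocks.** For $0\le a\le M$, put
$$\delta(a)=M\dim\mathcal L+(M-a)(r-1)-\operatorname{td}(L^1,\dots,L^M,t^{a+1},\dots,t^M).$$
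These integers are nonnegative and nonincreasing in $a$. By (5), $\delta(0)\le m(g+2)$. So $\delta(a)=\delta(a+1)$ for some $a\le m(g+2)$.

Write $w=(L,t)=w^{a+1}$ and $x=x^{a+1}$, and put
$$D=\big((L^i)_{i\ne a+1},\ (t^i)_{i>a+1}\big).$$
The equality $\delta(a)=\delta(a+1)$ says that $t$ is generic over $K(L,D)$. Hence the locus $Y$ of $D$ over $K(w)$ is defined over $\overline{K(L)}$.

On the other hand, the locus of $(f,(w^i)_{i\ne a+1})$ over $K(w)$ depends only on $x$. Indeed, it is obtained by choosing $f$ generically through $x$, and then choosing independent generic points of the irreducible variety $\mathcal U_f$. Thus $Y$ is stable under $\operatorname{Aut}(\Omega/K(x))$.

The smallest field of definition of $Y$ therefore lies both in $\overline{K(L)}$ and in the perfect closure of $K(x)$. By (2), it lies in $\overline{\mathcal J}$, where $\mathcal J=K(x)\cap K(L)$. So $D$ and $w$ are independent over $\mathcal J$.

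By $\gamma\ge m$, (4) and Lemma 6(a), the tuple $f$ is independent of $\mathcal J$. Also, $w$ is independent of the other $w^i$ over $K(f)$. Hence $\mathcal J$ is independent of $D$. By transitivity, $w$ is independent of $D$ over $K$.

By symmetry, each $L^i$ is generic over the other blocks. Similarly, each $t^i$ with $i>a$ is generic over all the blocks and the other such $t$'s. Thus
$$I_M\longrightarrow\mathcal L^M\times(\mathbb P^{r-1})^{M-a}\quad\text{is dominant.}\tag{7}$$

**Step 3: the generic fibre of $I_{M-1}\to\mathcal L^{M-1}$ is geometrically irreducible.** Let $\Lambda=K(L^1,\dots,L^M)$. Let $A$ be the relative separable algebraic closure of $\Lambda$ in $K(I_M)$.

The degree $[A:\Lambda]$ is at most the number of geometric components of the generic fibre of (7). These are components of the corresponding fibre of the full incidence variety. That fibre is defined, in the variables $f,t^1,\dots,t^a$, by linear equations and $ma$ bilinear equations. Bézout's inequality, applied to its affine cone, gives
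$$[A:\Lambda]\le2^{ma}.$$

For each $i$, take the relative separable algebraic closure of $K((L^h)_{h\ne i})$ in $K(f,(w^h)_{h\ne i})$, and let $A_i\subseteq A$ be its compositum with $\Lambda$. The extension $A/\Lambda$ has at most $2^{[A:\Lambda]}$ intermediate fields. By (6), two of the $A_i$ coincide.

For $S\subseteq\{1,\dots,M\}$, put $\Lambda_S=\Lambda\cdot\overline{K((L^h)_{h\in S})}$. Independent extensions of an algebraically closed field are linearly disjoint. Applying this over $\overline{K((L^h)_{h\in S\cap S'})}$ gives
$$\Lambda_S\cap\Lambda_{S'}=\Lambda_{S\cap S'}.$$
So there is a smallest set $S_i$ with $A_i\subseteq\Lambda_{S_i}$. It omits $i$. Since each $\Lambda_S/\Lambda$ is normal, $S_i$ is invariant under all permutations fixing $i$.

By symmetry, either every $S_i$ is the complement of $\{i\}$, or every $S_i$ is empty. The first case would make the $A_i$ distinct. Hence $A_i=\Lambda$. Finally, $K((L^h)_{h\ne i})$ is algebraically closed in $\Lambda$, so it is separably closed in $K(f,(w^h)_{h\ne i})$. This proves the claim.

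**Step 4: contradiction.** The fibres of $I_{M-1}$ over a dense open subset of $\mathcal L^{M-1}$ are nonempty and geometrically irreducible. This open set contains a tuple of distinct blocks of $\mathcal S$. Since $F_0$ is perfect and PAC, the fibre over that tuple has an $F_0$-point.

We obtain a nonzero vector $t^i\in F_0^r$ for each of $N+g+1$ distinct blocks $L^i\in\mathcal S$. The vectors $L^it^i$ span at most $N<\kappa$ dimensions, because this closed condition holds on $I_{M-1}$. This contradicts Lemma 5(a). ∎

## 5. The dimensions are bounded

**Proposition 8.** *The nondecreasing sequence $\nu_\kappa=\dim X_\kappa$ is bounded.*

*Proof.* For generic $x\in X_\kappa$, let $S(x)\subseteq V_1\otimes\Omega$ be the subspace containing $x_1$ whose projectivization has, as its tangent space at $x_1$, the first projection of $\Theta_x$. It contains $L_1$ for every generic $(L,t)$ over $x$. For large $\kappa$, Proposition 7 gives $\dim S(x)\le m+1$.

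Write $u=u_\kappa$ and $\pi=\pi_\kappa$. Since $\mathcal J_{\kappa-1}\subseteq\mathcal J_\kappa$, the map $\pi$ sends the class of $x$ into the class of $\pi x$. So $\pi S(x)\subseteq S(\pi x)$. The points $u$ and $x$ are independent and generic over $K_\kappa$, so $\pi$ is injective on $S(x)$. Thus $\dim S(x)$ is nonincreasing in $\kappa$, and for all large $\kappa$,
$$\pi S(x)=S(\pi x).\tag{8}$$

Suppose that $e=\nu_\kappa-\nu_{\kappa-1}>0$ for such a $\kappa$. Choose $x'$ generic over $K(x)$ in the locus of $x$ over $K(\pi x)$. By Galois symmetry, no $x_j$ is algebraic over $K(\pi x)$. Hence $x_j'\ne x_j$ for all $j$. The tuple $\lambda$ of lines joining $x$ to $u$ is therefore determined by $x$ and $x'$.

Work over $K_\kappa$. Using the symmetry of the generic pair $(u,x)$, we have
$$\operatorname{td}(u,x,x')\ge2\nu_\kappa+e,\qquad
\operatorname{td}(u/x,x')\le\operatorname{td}(u/x,\lambda)=\operatorname{td}(x/u,\lambda)=e.$$
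So $x$ and $x'$ are independent over $K_\kappa$.

Since $\pi x=\pi x'$, equation (8) gives
$$S(x')\subseteq S(x)+\ker(\pi|_{V_1})=S(x)+\langle x_1'\rangle.$$
But $S(x')$ contains $L_1$ for a block $L$ generic over $K_\kappa(x)$. Since $r\ge2$, this contradicts Lemma 5(b). ∎

## 6. The projections are scrolls

Let $Y_{\kappa,j}\subseteq\mathbb P(V_j)$ be the $j$th projection of $X_\kappa$. It is not contained in a hyperplane. By Proposition 8, its dimension $\rho$ is independent of $\kappa$ and $j$ for large $\kappa$. A *ruling* is a vector subspace $D$ of dimension $\rho$ with $\mathbb P(D)\subseteq Y_{\kappa,j}$.

**Proposition 9.** *The following hold for all large $\kappa$ and every $j$.*

*(a) For generic $(L,t)$, the point $x_j$ lies on a unique ruling $D_j$. This ruling is algebraic over $K(L)$ and contains $L_j$.*

*(b) The locus of $D_j$ is a curve. Let $B_{\kappa,j}$ be its smooth projective model, with tautological bundle $\mathcal E_{\kappa,j}$. Then $\mathbb P(\mathcal E_{\kappa,j})\to Y_{\kappa,j}$ is birational.*

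*(c) The map $\pi_\kappa$ induces an isomorphism $B_{\kappa,j}\to B_{\kappa-1,j}$ and a birational map $Y_{\kappa,j}\dashrightarrow Y_{\kappa-1,j}$.*

*Proof.* We work in the $j$th factor and omit $j$.

*Existence.* For $i>\kappa$, let $T_i$ be the affine tangent space of $Y_i$ at $u_i$. It has dimension $\rho+1$. By (3), the kernel of its projection to level $\kappa$ is exactly $\langle u_i\rangle$. Its image is a ruling, since projection from the smooth point $u_i$ sends the exceptional divisor of the blow-up onto $\mathbb P(T_i/\langle u_i\rangle)$.

These rulings are distinct. Indeed, let $i>i'>\kappa$, and let $D$ be the image of $T_i$ at level $i'$. It is defined over $K_{i'}$, while $T_{i'}$ contains a block generic over $K_{i'}$. Lemma 5(b) gives $\dim(D+T_{i'})\ge\rho+2$. By (3), the image of this sum at level $\kappa$ has dimension at least $\rho+1$.

Thus $Y_\kappa$ contains infinitely many rulings. They are divisors, and the union of all rulings is closed. Hence every point lies on a ruling.

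*The rulings through a generic point $x$.* Each is a hyperplane in the affine tangent space at $x$. There are only finitely many, since otherwise $Y_\kappa$ would equal its projective tangent space. So any such ruling $D$ is algebraic over $K(x)$.

We have $\operatorname{td}(D)\ge1$, because $\dim\mathbb P(D)=\rho-1$. A generic point $x''$ of $\mathbb P(D)$ specializes to $x$, so it too is generic in $Y_\kappa$. Hence $\operatorname{td}(D,x'')=\rho$, and $\operatorname{td}(D)=1$.

Suppose $D$ were not algebraic over $K(L)$. Then $D$ and $L$ would be independent. But they meet at $x$, contradicting Lemma 5(b). So $D$ is algebraic over $K(L)$. It contains a point of the block that is generic over $K(L)$, and hence contains the whole block.

Since $D$ contains a generic block, Lemma 5(b) also gives
$$\dim(D+D')\ge\rho+2\quad\text{for every $\rho$-dimensional $D'$ independent of $D$.}\tag{9}$$
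Here independence may be taken over $K$ or over $K_\kappa$.

*Uniqueness.* Two distinct rulings $D,D'$ through $x$ would span only $\rho+1$ dimensions. The point $x$ would lie in their intersection, of projective dimension $\rho-2$. So $\operatorname{td}(D,D')\ge2$, and they would be independent. This contradicts (9) and proves (a).

*Proof of (b).* The map is generically injective by (a). At a generic point of the reduced curve in the Grassmannian, a tangent vector is a nonzero linear map $D\to V/D$. A generic vector of $D$ is outside its kernel. So the map is also generically unramified, and hence birational.

*Proof of (c).* The point $u_\kappa$ lies outside the tangent space of $Y_\kappa$ at $x$. Thus $\pi_\kappa$ is separable on $Y_\kappa$, and it maps the generic ruling isomorphically onto the generic ruling of $Y_{\kappa-1}$. It induces a separable map of the curves.

Suppose two distinct generic rulings $D,D'$ have the same image. Then $D+D'$ has dimension $\rho+1$ and contains $u_\kappa$. By (9), $D'$ is algebraic over $K_\kappa(D)$. But $u_\kappa$ is generic over $K_\kappa(D)$, so it cannot lie in $D+D'$. The map of curves therefore has degree one, and (c) follows. ∎

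Use (c) to identify the curves at all large levels, and call them $B_j$. Let $\widetilde X_\kappa\subseteq\prod_j\mathbb P(\mathcal E_{\kappa,j})$ be the birational transform of $X_\kappa$. Let
$$y:\widetilde X_\kappa\longrightarrow Z\subseteq\prod_jB_j$$
be the projection onto its image, and put $b=\dim Z$.

The maps $\pi_\kappa$ are birational over $Z$. They identify the fields $\mathcal J_\kappa$, and hence the generic spaces $\Theta_x$. By (2) and Proposition 9(a), we have $K(Z)\subseteq\mathcal J$. So $\Theta_x$ is tangent to the fibres over $\prod B_j$, and
$$\nu\ge\gamma+b.\tag{10}$$
The $B_j$ are the Galois conjugates of one curve over $F$. Both $Z$ and $y$ are defined over $F_0$.

**Lemma 10.** *We have $b>s$.*

*Proof.* The tuple $D(L)=(D_1,\dots,D_m)$ is a rational function of $L$, defined over $F_0$. Its image has dimension $b$. Choose $b$ rational functions over $F_0$ on this image that give a map with finite fibres on a dense open set. Write their pullbacks as $p_1/p_0,\dots,p_b/p_0$.

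After multiplying the $p_i$ by a common polynomial, we may assume the following on $\mathcal L\cap\{p_0\ne0\}$: the tuple $D(L)$ is defined, contains $L$, and lies in that open set.

If $b\le s$, then (R2) gives infinitely many blocks of $\mathcal S$ with the same $D(L)$. They all lie in one proper $F$-subspace, contradicting (1). ∎

**Lemma 11.** *For every large $\kappa$, the points $y(u_i)$ with $i>\kappa$ are Zariski dense in $Z$.*

*Proof.* Otherwise they are zeros of a section of $\boxtimes_j\mathcal M_j$ that is not identically zero on $Z$, for some ample line bundles $\mathcal M_j$ on $B_j$. Fix integers $e_j\ge\deg\mathcal M_j+2\operatorname{genus}(B_j)$.

For any line bundles $\mathcal N_j$ of degrees $e_j$, the bundles $\mathcal N_j\otimes\mathcal M_j^{-1}$ are globally generated. Hence $\boxtimes_j\mathcal N_j$ also has a section that vanishes at all the points but not on $Z$. By Riemann–Roch, $h=\dim H^0(\boxtimes_j\mathcal N_j)$ depends only on the $e_j$.

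Put $H=\kappa+h$. Use the models of the curves at level $H$, and choose the $\mathcal N_j$ defined over $K_H$. For $\kappa<i\le H$, the point $y(u_i)$ is generic in $Z$ over $K_i$. The identification of levels $H$ and $i$, and the points $y(u_H),\dots,y(u_{i+1})$, are all defined over $K_i$.

Thus $y(u_H),\dots,y(u_{\kappa+1})$ are $h$ independent generic points of $Z$ over $K_H$. A section of $\boxtimes_j\mathcal N_j$ vanishing at all of them must vanish on $Z$. This is a contradiction. ∎

## 7. The base forces a subfield

The point $u_i$ is defined over $F_0$. So $\Theta_{u_i}$ is the scalar extension of an $F_0$-subspace $\theta_i\subseteq F^i/Fu_i$, of dimension $\gamma$.

**Proposition 12.** *For arbitrarily large $i$, the space $\theta_i$ is linear over an intermediate field $F_0\subseteq E\subseteq F$ with $[E:F_0]\ge b$.*

*Proof.* Fix a large $\kappa$.

**Step 1: local coordinates.** Let $i>\kappa$ and $u=u_i$, and let $\pi$ be the projection from level $i$ to level $\kappa$. Choose Galois-conjugate local parameters $y_j$ on the curves $B_j$ at $y(u)$.

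In the $j$th factor, choose a local frame $e_1,\dots,e_\rho$ of $\mathcal E_{i,j}$ such that $e_1(0)$ represents $u$. Then $\pi e_1=y_je_1'$ for a regular vector $e_1'$. By Proposition 9(b), the vectors
$$e_1(0),\dots,e_\rho(0),\ (de_1/dy_j)(0)$$
form a basis of the affine tangent space of $Y_{i,j}$ at $u$. The kernel of $\pi$ on that space is $\langle e_1(0)\rangle$. Therefore $e_1',\pi e_2,\dots,\pi e_\rho$ is a local frame of $\mathcal E_{\kappa,j}$.

In both frames, normalize the first coefficient to $1$. This gives affine fibre coordinates $v_j$ at level $i$ and $v_j'$ at level $\kappa$. Write $\xi_j,\xi_j'$ for the corresponding coordinates of vectors tangent to the fibres. The point $u$ is the origin at level $i$. Where $y_j\ne0$, the map $\pi$ is the isomorphism given by
$$v_j=y_jv_j',\qquad \xi_j=y_j\xi_j'.\tag{11}$$

**Step 2: for each $j$, the map $\widetilde X_\kappa\to Z\times_{B_j}\mathbb P(\mathcal E_{\kappa,j})$ is surjective.** Let $Q_\kappa$ be its image, and define $Q_i$ similarly. The dominant map $Q_i\to\mathbb P(\mathcal E_{i,j})$ is flat on a neighbourhood $Q^\circ$ of the image of $u_i$, because $u_i$ is generic. Its base change
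$$Q'=\{(z,v_j'):\ (z,\,y_j(z)v_j')\in Q^\circ\}$$
is flat over the chart with coordinates $(y_j,v_j')$. So the part of $Q'$ where $y_j\ne0$ is dense in $Q'$. By (11), it follows that $Q'\subseteq Q_\kappa$.

But $Q'$ contains $\{y(u_i)\}\times\mathbb A^{\rho-1}$. Thus $Q_\kappa$ contains the entire fibre over each $y(u_i)$. Lemma 11 proves the claim.

**Step 3: choice of $i$.** At each level, take the closure of $\mathcal T$ in the relative tangent bundle of $\prod\mathbb P(\mathcal E_{\kappa,j})\to\prod B_j$, and call it $\mathcal T_\kappa$. It is irreducible and stable under scaling of tangent vectors. All its fibres over $\widetilde X_\kappa$ have dimension at least $\gamma$.

By Step 2, all $m$ maps considered there are flat on some dense open set $X^\circ\subseteq\widetilde X_\kappa$. By Lemma 11, we can choose $i>\kappa$ such that $z=y(u_i)$ lies in $y(X^\circ)$ and $\mathcal T_\kappa\to Z$ is flat over a neighbourhood of $z$.

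The nonempty fibre $X^\circ_z$ maps flatly to the fibre of each $\mathbb P(\mathcal E_{\kappa,j})$. Preimages of hyperplanes are therefore nowhere dense in it. So it contains a point $\bar x$ lying in all the affine charts of Step 1. Let $\Gamma$ be the fibre of $\mathcal T_\kappa$ over $\bar x$. Then $\dim\Gamma\ge\gamma$.

**Step 4: comparing directions in the base.** The point $z$ is a smooth $F_0$-point of $Z$. The parameters $y_j$ identify its tangent space with $A\otimes_{F_0}K$, for an $F_0$-subspace $A\subseteq F$ of dimension $b$.

Let $a\in A\setminus\{0\}$, and let $a_1,\dots,a_m$ be its conjugates. They are all nonzero. Choose a smooth curve germ $C\subseteq Z$ through $z$, with local parameter $\varepsilon$, such that $y_j/\varepsilon$ takes the value $a_j$ at $z$.

Since $\mathcal T_\kappa\times_ZC$ is flat over $C$, its part with $\varepsilon\ne0$ is dense. In our charts, consider the morphism
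$$\big(\varepsilon,(v_j'),(\xi_j')\big)\longmapsto\Big(y(\varepsilon),\ (y_jv_j'),\ \big((y_j/\varepsilon)\,\xi_j'\big)\Big).$$
For $\varepsilon\ne0$ it takes values in $\mathcal T_i$, by (11) and stability under scaling. Since $\mathcal T_i$ is closed, the same is true at $\varepsilon=0$. This gives
$$a\,\Gamma\subseteq\Theta_{u_i},$$
where $a$ acts on the $j$th factor by $a_j$. The right side is a linear space of dimension $\gamma$, so equality holds.

Thus $a^{-1}\Theta_{u_i}=\Gamma$ for every nonzero $a\in A$. Fix one such element $a_0$. Then
$$E=\{\lambda\in F:\lambda\theta_i\subseteq\theta_i\}$$
contains $a_0^{-1}A$. It is an $F_0$-subalgebra of $F$, hence a field, and $[E:F_0]\ge b$. ∎

**End of the proof of Proposition 3.** Take $i$ and $E$ as in Proposition 12, and put $e=[E:F_0]$. Then $e\mid m$, and Lemma 10 gives $e\ge b>s$. By the definition of $s$, we have $e>m/r$. Since $m/e$ is an integer, $m/e\le r-1$.

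The $F$-span of $\theta_i$ has the same dimension as the first projection of $\Theta_{u_i}$, which is at least $r-1$. Hence $\dim_E\theta_i\ge r-1$, and
$$\gamma\ge e(r-1)\ge m.$$
By (10), $\nu\ge\gamma+b>m$. This contradicts Proposition 7. Proposition 3 follows, and with it Theorems 2 and 1. ∎
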